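\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\sK}[2]{\langle #1|K|#2]}
\newcommand{\Ks}{\slashed{K}}
\newcommand{\Ps}{\slashed{P}}
\newcommand{\Rs}{\slashed{R}}
\newcommand{\ls}{\slashed{\ell}}
\newcommand{\es}{\slashed{e}}
\newcommand{\ps}{\slashed{p}}
\newcommand{\api}{\frac{\alpha_s}{\pi}}
\newcommand{\head}[1]{\vspace*{0.25cm}\noindent\underline{\bf\boldmath #1}}

\begin{document}

\title{QCD corrections to gluon bremsstrahlung in neutralino annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the complete order-$\alpha_s^2$ cross section for neutralino
annihilation at rest via squark exchange through order $1/M_{\widetilde q}^8$,
one power of $m_\chi^2/M_{\widetilde q}^2$ beyond the known result. This requires
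(1) the next-to-leading order correction to $\chi\chi\to q\bar qg$, which is the
factor $1+\api[\frac{7685}{432}-\frac{287}{360}N_f
-\frac{16}{9}\ln(M_{\widetilde q}^2/4m_\chi^2)]$, and
(2) the interference between different quark lines, which at this order includes
four-quark final states. For $m_\chi=100$~GeV and $M_{\widetilde q}=3m_\chi$ the
correction to bremsstrahlung is about $40\%$. If a single squark dominates, the
new terms there outweigh the known negative interference term.
\end{abstract}

\noindent
If the dark matter is a gaugino-like neutralino $\chi$, squark exchange lets it
annihilate into hadrons in the present-day halo. The process $\chi\chi\to q\bar q$
vanishes at zero velocity for massless quarks. The rate therefore begins with
hard gluon bremsstrahlung, $\chi\chi\to q\bar qg$, and the loop process
$\chi\chi\to gg$~\cite{early,Drees}. In this paper we extend the QCD corrections
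to this rate that were found in Refs.~\cite{dm1,dm2} and summarized in
Ref.~\cite{Logan}.

Our setting is the same as theirs: $v_{\rm rel}=0$, $N_f$ massless quarks, unmixed
squarks, and no top quark or gluino. The index $i$ runs over the $2N_f$ chiral
quarks. Each has a squark of pole mass $M_i$ and a $\chi q\widetilde q$ coupling
$g_i$, and we work to lowest order in $w_i=|g_i|^2$. (The effect of a decoupled
gluino is contained in $w_i$ and $M_i$.) With $m=m_\chi$, define
\begin{equation}
 r_i=\frac{m^2}{M_i^2},\quad L_i=\ln\frac{M_i^2}{4m^2},\quad
 S_n=\sum_i w_ir_i^n,\quad
 \sigma_0=\frac{\alpha_s}{60\pi^2m^2},\quad
 \sigma_1=\frac{\alpha_s^2}{32\pi^3m^2}.
\end{equation}
For $\alpha_s=\alpha_s^{(N_f)}(2m)$, the results of
Refs.~\cite{Drees,dm1,dm2,Logan} add up to
\begin{equation}
 v_{\rm rel}\sigma=\sigma_0\sum_i w_i^2r_i^4\,T(r_i)
 +\sigma_1\left\{S_1^2\left[1+\api\left(\frac{97}{4}-\frac76N_f\right)\right]
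 -\frac23S_1S_2\right\}.
 \label{eq:old}
\end{equation}
Here $T(r)=1-\frac43r+\dots$ is the exact tree-level function, given below
Eq.~(\ref{eq:qqg}).

Later work has treated the one-loop corrections to
$\chi\chi\to q\bar q$~\cite{HKK,BGW}, in which $q\bar qg$ enters at tree level,
and two-loop form factors for two-parton final states in a related
model~\cite{twoloop}. To our knowledge the radiative correction to the first term
of Eq.~(\ref{eq:old}) has not been computed. It is part of the order
$\alpha_s^2r^4$ term of the cross section, which has two pieces:
\begin{enumerate}
\item The neutralinos attach to the same quark loop in the amplitude and in its
conjugate. This is the next-to-leading order (NLO) correction to
$\chi\chi\to q\bar qg$. We match onto a dimension-eight operator at one loop, and
reduce its decay rate to a known hybrid-meson correlator plus a finite remainder,
which we calculate.
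\item They attach to different quark loops. This piece contains $gg$, the
interference of the tree amplitude with $\chi\chi\to gg^*\to gq\bar q$, and an
interference between two four-quark amplitudes. We calculate it directly.
\end{enumerate}
The combined result is Eq.~(\ref{eq:main}).

We use $D=4-2\epsilon$, the $\overline{\rm MS}$ scheme, and an anticommuting
$\gamma_5$ on open quark lines, whose chiral projector is left implicit. We write
$\kappa=\alpha_s/4\pi$, $\int_\ell=-ig_s^2\int d^D\ell/(2\pi)^D$, $C_A=N=3$,
$C_F=\frac43$ and $C'=C_F-C_A/2$.

\head{$\chi\chi\to q\bar qg$ effective vertex at one loop:}
Let $K$ be the total momentum, and set
\begin{equation}
 E=e^{-iK\cdot x/2},\quad P_\mu=iD_\mu,\quad F_{\mu\nu}=[P_\mu,P_\nu],\quad
 \Sigma=\tfrac12\gamma^{\mu\nu}F_{\mu\nu},\quad \Omega=\tfrac12\{\Ks,\Sigma\},
\end{equation}
with $\gamma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$, so that
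$\Ps^2=P^2+\Sigma$. Between chiral projectors, the spin-singlet neutralino pair
reduces to a multiple of $\Ks$~\cite{dm2}. The tree vertex, with any number of
gluons, is thus proportional to $w\,\bar qE\Ks\Delta Eq$, where
$\Delta=(M^2-P^2)^{-1}$.

Expanding in $1/M$ gives local vertices $\bar qE\Gamma Eq$. The vertex
$\Gamma=\Ks$ is the divergence of a current and vanishes on an open quark line. At
order $1/M^4$, $\Gamma$ is cubic in $K$ and $P$. The equations of motion give
$\Ps Eq=\frac12\Ks Eq$ and $\bar qE\Ps=-\frac12\bar qE\Ks$, and we also have
$EP^2E=\frac12\{P^2,E^2\}-m^2E^2$. Up to multiples of $K^2\Ks$ it follows that
\begin{equation}
 \Ks P^2\to-\Omega,\qquad \{K\cdot P,\Ps\}\to0,\qquad K^2\Ps\to0 .
 \label{eq:eom}
\end{equation}
The other structures containing $K$, namely $\Ks\,K\cdot P$ and $[\Ks,\Sigma]$,
create CP-even states and cannot occur. The effective vertex is therefore
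\begin{equation}
 w\,\bar qE\left[\frac{c_6}{M^2}\Ks-\frac{c_8}{M^4}\Omega\right]Eq ,
\end{equation}
with $c_6=c_8=1$ at tree level (see Ref.~\cite{DMTU} for the tree-level
operators). Both terms are linear in $K$, so we may set $K=0$ in all propagators.

The bare one-loop coefficients are given by the hard region~\cite{BS}, in which
the integrands are expanded in $P/M$. We evaluate it in background Feynman
gauge~\cite{Abbott}. Represent an operator $X(P)$ by its Weyl-ordered symbol
$X_0(\ell)+X_F(\ell)$, where $X_F$ is linear in $F$. Symbols multiply as
$XY+\frac12F_{\mu\nu}\,\partial^\mu X\,\partial^\nu Y$. To this order the squark
symbol is $\Delta=1/(M^2-\ell^2)$, and the symbol of $S=1/\Ps$ is
$\ls/\ell^2-\{\ls,\Sigma\}/2\ell^4$. The quantum gluon $a_\mu$ has kinetic
operator $P^2g_{\mu\nu}+2F_{\mu\nu}$ in the adjoint representation. Contracting
two such gluons gives
\begin{equation}
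 a_\mu Xa_\nu\to\int_\ell\left\{g_{\mu\nu}\left[\frac{C_FX_0}{(\ell-P)^2}
 +\frac{C'X_F}{\ell^2}\right]-\frac{C_AF_{\mu\nu}X_0}{\ell^4}\right\}.
 \label{eq:contract}
\end{equation}
In units $M=1$ the integrals that we need are
\begin{equation}
 \int_\ell\frac{\Delta}{(\ell^2)^n}=-I,\qquad
 \int_\ell\frac{\Delta^2}{(\ell^2)^n}=(1-n-\epsilon)I,\qquad
 I=\kappa\left(\frac1\epsilon+1+\ln\frac{\mu^2}{M^2}\right).
\end{equation}

The squark self-energy $\Pi=\{P,a\}\Delta\{P,a\}$ equals $-C_FI(1+8P^2/D)$ at
small $P$, and $-C_FI(3+4\epsilon)$ on shell. After subtracting the pole-mass
counterterm and using Eq.~(\ref{eq:eom}), $\Ks\Delta\Pi\Delta$ contributes
\begin{equation}
 \Gamma_{\rm self}=C_FI\left[(2+4\epsilon)\Ks-(2+7\epsilon)\Omega\right].
\end{equation}
The vertex correction is $\Ks\Delta\Lambda$, where
$\Lambda=-(P^\mu a_\mu+a_\mu P^\mu)\Delta S\slashed a$. The first term of
$\Lambda$ is $\frac2DC_FI(P^2-\Sigma)$. The second is
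$C_FI[1+(\frac4D-1)P^2]-\frac4D(C'+\frac12C_A)I\Sigma$. Together with the mirror
diagram they give
\begin{equation}
 \Gamma_{\rm vert}=C_FI\left[2\Ks-\frac{24}{D}\Omega\right].
\end{equation}
The box is $\slashed aX\slashed a$ with $X=S\Ks\Delta S$. Here
$X_0=\ls\Ks\ls\Delta/\ell^4$, and the angular average of $X_F$ is
$\Omega[(D-4)\Delta/\ell^4-4\Delta^2/\ell^2]/D$. We use
$\gamma^\mu\Omega\gamma_\mu=(6-D)\Omega$ and
$F_{\mu\nu}\gamma^\mu\Ks\gamma^\nu=-2\Omega$ in Eq.~(\ref{eq:contract}) to find
\begin{align}
 \Gamma_{\rm box}={}&-C_FI\frac{(D-2)^2}{D}\Ks\nonumber\\
 &+\frac{I\Omega}{D}\left[-C_F\frac{(D-2)(D^2-4D-4)}{D+2}
 +C'(6-D)(16-3D)+2C_A(D-2)\right].
\end{align}
Only $\Ks$ and $\Omega$ appear in $D$ dimensions, so no evanescent operator is
needed. The sum of the three contributions is
\begin{equation}
 C_FI\left(3+\frac{11}{2}\epsilon\right)\Ks
 -I\left[C_F\left(\frac{17}{3}+\frac{61}{18}\epsilon\right)
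 +\frac72\epsilon\,C_A\right]\Omega .
\end{equation}
The counterterm for $w$ is $-3C_F\kappa/\epsilon$. It leaves a pole
$\frac83C_F\kappa/\epsilon$ in $c_8$, which is the known renormalization constant
of this twist-four operator~\cite{SV,KUKY}. The renormalized coefficients are
\begin{equation}
 c_6=1+\kappa C_F\left(3\ln\frac{\mu^2}{M^2}+\frac{17}{2}\right),\qquad
 c_8=1+\kappa\left[C_F\left(\frac{17}{3}\ln\frac{\mu^2}{M^2}+\frac{163}{18}\right)
 +\frac72C_A\right].
 \label{eq:c}
\end{equation}
The coefficient $c_6$ is known from scalar leptoquark exchange, and our value
agrees with Eq.~(28) of Ref.~\cite{ACG}.

\head{$\chi\chi\to q\bar qg$ at NLO:}
We next need the inclusive rate of ${\cal O}_+$ in massless QCD, where
\begin{equation}
 {\cal O}_\pm={\cal O}_a\pm{\cal O}_b,\qquad
 {\cal O}_a=\bar q\Sigma\Ks q,\qquad {\cal O}_b=\bar q\Ks\Sigma q .
\end{equation}
In any dimension ${\cal O}_-$ is proportional to
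$K^\mu\bar q\gamma^\nu g_sG_{\mu\nu}q$, the spin-zero part of the current used in
sum rules for light hybrid mesons. Its flavor-nonsinglet $\overline{\rm MS}$
spectral function was computed by Chetyrkin and Narison
(Ref.~\cite{CN}, Eq.~(7)) and by Jin and K\"orner (Ref.~\cite{JK},
Eqs.~(6) and (8)). Divided by its lowest-order value, it is
\begin{equation}
 \rho_-=1+\api\left[\frac{1997}{432}-\frac{167}{360}N_f
 +\left(\frac{35}{36}-\frac{N_f}{6}\right)\ln\frac{\mu^2}{K^2}\right].
 \label{eq:CN}
\end{equation}
The rates of ${\cal O}_+$ and ${\cal O}_-$ differ only by
$4\,{\rm Re}\sum{\cal M}_a{\cal M}_b^*$. We will see that this vanishes at lowest
order and is finite at NLO. Hence $\rho_+=\rho_-+\delta\,\alpha_s/\pi$, and
$\delta$ can be evaluated with four-dimensional external states~\cite{CST}.

Take the quark spinor $\bar u=\langle1|$ and the antiquark spinor $v=|2]$, with
$s_{jk}=\ab{jk}[kj]$, $K^2=1$ and $x_j=2K\cdot p_j$. The other chirality follows
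by parity. At tree level ${\cal O}_a$ creates only a gluon $3^-$ and ${\cal O}_b$
only a gluon $3^+$, with amplitudes
\begin{equation}
 A=\ab{13}^2[21],\qquad \bar A=\ab{12}[23]^2 .
 \label{eq:born}
\end{equation}
The color sum is $C_FN$, and the phase-space average of
$|A|^2+|\bar A|^2=s_{12}(s_{13}^2+s_{23}^2)$ is $1/15$.

The virtual part of $\delta$ requires the one-loop amplitude $W$ for ${\cal O}_b$
to create $3^-$. The opposite helicity gives an equal contribution by CP. Choose a
polarization vector with $e\cdot p_1=0$ and $\ps_3\es=|3\rangle\langle3|$, and set
$R=p_1+p_3$ and $t^\rho=\Ks\gamma^{\mu\rho}\ell_\mu v$. Loops that close on the
antiquark leg form the gauge-invariant amplitude for $\Sigma q$ to create
$(2^+,3^-)$. This vanishes, because the operator has spin $\frac12$ and the pair
has $|J_z|=\frac32$. Apart from scaleless integrals, four diagrams remain in
background Feynman gauge:
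\begin{align}
 W&=C_FW_1+C'(W_2+W_4)+\tfrac12C_AW_3,\nonumber\\
 W_1&=\int_\ell\frac{\bar u\es\Rs\gamma_\rho(\Rs-\ls)t^\rho}
 {s_{13}\,\ell^2(R-\ell)^2},\qquad
 W_2=\int_\ell\frac{\bar u\gamma_\rho(\ps_1-\ls)\es(\Rs-\ls)t^\rho}
 {\ell^2(p_1-\ell)^2(R-\ell)^2},\nonumber\\
 W_3&=2\int_\ell\frac{\bar u(\ell\cdot e\,\gamma_\rho+p_{3\rho}\es-e_\rho\ps_3)
 (\Rs-\ls)t^\rho}{\ell^2(\ell-p_3)^2(R-\ell)^2},\nonumber\\
 W_4&=-\int_\ell\frac{\bar u\gamma^\rho(\ps_1-\ls)\Ks\ps_3\es(\ps_2+\ls)\gamma_\rho v}
 {\ell^2(p_1-\ell)^2(p_2+\ell)^2}.
\end{align}
The Dirac strings reduce to $A=\bar u\ps_3\es\Ks v$ and
\begin{equation}
 B_1=\bar u\es\Ks\ps_1v=-\frac{s_{12}+s_{13}}{s_{13}}A,\qquad
 B_3=\bar u\es\Ks\ps_3v=-\frac{s_{23}}{s_{13}}A .
\end{equation}
The reduction uses $\bar u\ps_3\Ks\es v=B_3-A$ and
$\gamma_\rho Z\gamma^\rho=-2Z^{\rm rev}+2\epsilon Z$, where $Z$ is an odd string
of four-dimensional vectors and $Z^{\rm rev}$ is its reverse. Assign Feynman
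parameters $\xi$ to $\ell^2$ and $\eta$ to $(R-\ell)^2$. In units of
$\kappa(-\mu^2/s_{13})^\epsilon$, and with $Y=(A-2B_1-2B_3)/6\epsilon$,
\begin{align}
 W_1&=\frac1\epsilon\int d\xi\,[\xi(1-\xi)]^{1-\epsilon}
 \big[(1+3\epsilon)A-2(1-\epsilon)(B_1+B_3)\big]\nonumber\\*
 &=Y+\tfrac19(7A-2B_1-2B_3),\nonumber\\
 W_2&=\int\frac{d\xi\,d\eta}{(\xi\eta)^\epsilon}
 \left[\frac{2\xi B_1+2\eta B_3-\eta A}{\epsilon}+(4\xi-2)B_1+(2-6\eta)B_3\right]
 \nonumber\\*
 &=-Y+\tfrac19(-4A+5B_1+8B_3),\nonumber\\
 W_3&=\int\frac{d\xi\,d\eta}{(\xi\eta)^\epsilon}
 \bigg[\frac{(2\xi-1)(A-2B_3)-2(1-\eta)B_1}{\epsilon}-(1+2\xi)A\nonumber\\*
 &\hspace{2.6cm}-2\Big(\eta+\frac{1-\eta}{\xi}\Big)B_1-4(1-\xi)B_3\bigg]
 \nonumber\\*
 &=-Y-\tfrac19(13A+4B_1+B_3).
\end{align}
In $W_4$ only the ultraviolet pole $\kappa/4\epsilon$ contributes. It multiplies
$\bar u\gamma^\rho\gamma^\alpha\Ks\ps_3\es\gamma_\alpha\gamma_\rho v=8\epsilon A$,
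so $W_4=2\kappa A$. The poles cancel in the sum:
\begin{equation}
 W=\kappa\left[\frac{C_F}{3}(7A+B_1+2B_3)-\frac{C_A}{2}(3A+B_1+B_3)\right].
\end{equation}
Averaging over phase space with weight $|A|^2$ sends $B_1\to-2A$ and
$B_3\to-A/2$. The average of $4W/A$ then gives
\begin{equation}
 \delta_{\rm virt}=\frac43C_F-\frac14C_A .
\end{equation}

For real emission we omit a factor $\sqrt2g_s$ relative to Eq.~(\ref{eq:born}).
In $q\bar qgg$ the two operators interfere only for gluon helicities
$(3^-,4^+)$. The amplitudes for the two color orderings are
\begin{align}
 A_a^{34}&=\frac{\ab{13}^2\sK31}{\ab{34}\ab{42}},&
 A_a^{43}&=\frac{\ab{13}^2\sK32}{\ab{14}\ab{43}},&
 A_a^{34}+A_a^{43}&=\frac{\ab{13}^2(1-x_3)}{\ab{14}\ab{42}},\nonumber\\
 A_b^{34}&=\frac{[24]^2\sK24}{[13][34]},&
 A_b^{43}&=\frac{[24]^2\sK14}{[43][32]},&
 A_b^{34}+A_b^{43}&=\frac{[24]^2(1-x_4)}{[13][32]}.
\end{align}
These expressions factorize onto Eq.~(\ref{eq:born}) at every collinear pole, and
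this determines them. There are no three-particle poles, since the operators do
not create $q\bar q$. No contact term can be added, since the helicities would
require six spinors and the dimension allows only four. When the gluon splits into
a quark $3^-$ and an antiquark $4^+$, the single diagram gives
\begin{equation}
 Q_a=\frac{\ab{13}\sK32}{\ab{43}},\qquad Q_b=\frac{\sK14[42]}{[34]} .
\end{equation}
Let $\widehat Q$ denote $Q$ with $(12)\leftrightarrow(34)$. For identical quarks
the exchange amplitude is $Q'=(Q+\widehat Q)_{2\leftrightarrow4}$.

To integrate, we first average over the orientation of one pair $(jk)$ at fixed
$V=p_j+p_k$. For spinors $\alpha,\beta,\gamma,\nu$ that are held fixed,
\begin{gather}
 p_j^\mu p_k^\rho\to\tfrac16V^\mu V^\rho+\tfrac1{12}V^2g^{\mu\rho},\qquad
 \frac{\ab{\alpha j}\ab{\gamma k}}{\ab{jk}}\to\tfrac12\ab{\alpha\gamma},\nonumber\\
 \frac{\ab{\alpha j}\ab{\beta j}\ab{\gamma k}[j\nu]}{\ab{jk}}\to
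 \tfrac16\big(\ab{\alpha\gamma}\langle\beta|V|\nu]
 +\ab{\beta\gamma}\langle\alpha|V|\nu]\big).
 \label{eq:avg}
\end{gather}
Covariance fixes the form of each average. Contraction and the Schouten identity
fix its coefficient. In four-body phase space each $x_j$ has density $6x(1-x)$,
and $\sum x_j=2$. For $j\ne k$ the remaining averages are therefore
\begin{equation}
 x_j\to\tfrac12,\quad x_j^2\to\tfrac3{10},\quad x_jx_k\to\tfrac7{30},\quad
 s_{jk}\to\tfrac16,\quad
 u_{jk}\equiv|\sK jk|^2=x_jx_k-s_{jk}\to\tfrac1{15}.
 \label{eq:moments}
\end{equation}
We average a term over $(14)$ if its denominator contains $\ab{14}$, otherwise
over $(23)$ if it contains $\ab{23}$, and otherwise over $(12)$. Terms with
$1/\ab{34}^2$ are defined with a cut on $s_{34}$. Their singular part is an
azimuthal correlation that averages to zero, so the cut can then be removed. The
five interferences are
\begin{align}
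 J_0&=(A_a^{34}+A_a^{43})(A_b^{34}+A_b^{43})^*
 =\frac{\ab{13}\ab{24}}{\ab{14}\ab{23}}(1-x_3)(1-x_4)\nonumber\\*
 &\to\frac{(x_2+2x_3)(1-x_3)}{6}\to\frac19,\nonumber\\
 J_1&=A_a^{34}A_b^{34*}=-\frac{\ab{3|Kp_1|3}\ab{4|Kp_2|4}}{\ab{34}^2}
 \to\frac{u_{34}-s_{12}}{6}\to-\frac1{60},\nonumber\\
 J_2&=A_a^{43}A_b^{43*}=-\sK32\sK41\left(\frac{\ab{14}\ab{23}}{\ab{34}^2}
 +\frac{2\ab{12}}{\ab{34}}+\frac{\ab{12}^2}{\ab{14}\ab{23}}\right)\nonumber\\*
 &\to\frac{u_{34}-s_{12}}{6}+s_{12}-\frac{u_{23}}{3}\to\frac{23}{180},\nonumber\\
 J_3&=Q_aQ_b^*=\frac{\ab{3|Kp_2|4}\ab{4|Kp_1|3}}{\ab{34}^2}
 \to-\frac{(1-x_3)(1-x_4)+s_{12}}{6}\to-\frac1{15},\nonumber\\
 J_4&=Q_aQ_b'^*=\sK32\left\{\sK43\left(\frac{\ab{23}}{\ab{34}}
 +\frac{\ab{12}}{\ab{14}}\right)+\sK21\left(\frac{\ab{14}}{\ab{34}}
 +\frac{\ab{12}}{\ab{23}}\right)\right\}\nonumber\\*
 &\to\frac{u_{34}+u_{23}}{2}+\frac{(x_1+x_2)(1-x_3)-2s_{12}}{6}
 +\frac{2(s_{12}+s_{13})-x_1(x_2+x_3)}{6}\to\frac2{15}.
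\end{align}
The ratio of the four-body to the three-body phase-space volume is $1/96\pi^2$.
Each average thus carries the factor
$4\cdot15\cdot2g_s^2/96\pi^2=5\alpha_s/\pi$, times its color sum divided by
$C_FN$. The term $J_3$ is summed over $2N_f$ chiral quarks. In $J_4$, four equal
cross terms cancel the symmetry factor $\frac14$, and the Fermi sign cancels the
sign of the color factor. We obtain
\begin{equation}
 \delta_{\rm real}=5\left[\frac N2(J_1+J_2)-\frac{J_0}{2N}+N_fJ_3
 +\frac{J_4}{2N}\right]=\frac59C_F+\frac1{3N}-\frac{N_f}{3}.
\end{equation}
Hence $\delta=\frac{11}{9}C_F+\frac1{12}C_A-\frac13N_f=\frac{203}{108}-\frac13N_f$,
and
\begin{equation}
 \rho_+=1+\api\left[\frac{2809}{432}-\frac{287}{360}N_f
 +\left(\frac{35}{36}-\frac{N_f}{6}\right)\ln\frac{\mu^2}{K^2}\right].
 \label{eq:rho}
\end{equation}

Li, Huang, Chen and Jin~\cite{LHCJ} computed the three-loop correlator of the
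corresponding current written with a Levi-Civita tensor. Their operator differs
from ours by a finite renormalization, so we use their result only as a check.
Its $N_f$ term and logarithm agree with Eq.~(\ref{eq:rho}), and its constant is
larger by $\frac{115}{36}=\frac{121}{36}-\frac16$. The first number is
$\frac{11}4C_A-\frac{11}3C_F$, the change in the $\epsilon/\epsilon$ terms of the
one-loop diagrams when their Dirac structure replaces $\Omega$. The second arises
if their counterterm
$\kappa\,\gamma^\rho\gamma^\sigma\Gamma\gamma_\sigma\gamma_\rho/8N\epsilon$ is
contracted in $D$ dimensions. A test that needs no scheme conversion is to repeat
our calculation with a transverse vector in place of $K$ in ${\cal O}_{a,b}$. This
gives $\delta=4C_F-\frac{53}{24}C_A+\frac1{12}N_f$. Added to the spin-one result
of Ref.~\cite{CN}, it reproduces that of Ref.~\cite{LHCJ} with the same shift
$\frac{115}{36}$.

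The NLO factor is $c_8^2\rho_+$. Its scale dependence,
$(\frac{19}{4}-\frac{N_f}{6})\api\ln\mu^2$, cancels that of the Born factor
$\alpha_sw^2$. From here on we take $\alpha_s$ at $\mu=2m$ and each $w_i$ at
$\mu=M_i$. Equations~(\ref{eq:c}) and (\ref{eq:rho}) then give
\begin{equation}
 v_{\rm rel}\sigma_{\rm NLO}(\chi\chi\to q\bar qg)
 =\sigma_0\sum_iw_i^2r_i^4\left[T(r_i)
 +\api\left(\frac{7685}{432}-\frac{287}{360}N_f-\frac{16}{9}L_i\right)\right].
 \label{eq:NLO}
\end{equation}

\head{$q\bar qg$ and $q\bar qq'\bar q'$ interference terms:}
We now need the loop amplitude for $\chi\chi\to gg^*$ beyond leading power. The
same diagrams occur in $\chi\chi\to Z\gamma$~\cite{UB}, but the form that we need
is quickly derived. Let the gluons have momenta $k_{1,2}$ and transverse
polarizations $e_{1,2}$. By CP the amplitude is proportional to
${\cal E}={\rm tr}\,\gamma_5\slashed k_1\es_1\slashed k_2\es_2$, which cannot
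arise when both gluons leave the squark. The other integrals are finite.

When both gluons leave the quark, write $\Ks$ as the difference of the two adjacent
inverse quark propagators. This yields two equal triangles with quark momenta
differing by $k_1$, and two more with $1\leftrightarrow2$. The numerator of the
first kind is
${\rm tr}\,\gamma_5\ls\es_2(\ls-\slashed k_1)\es_1$. When gluon 1 leaves the quark
and gluon 2 leaves the squark, only the part of the box numerator quadratic in the
shifted loop momentum survives. The two triangles and the box add up to
$-\kappa{\cal E}\,(\int z/\Delta_3+\int1/\Delta_4)$, where
\begin{align}
 \Delta_3&=zM^2-z(\xi m^2+\eta u)-\xi\eta k_1^2,\qquad
 u=\tfrac12(k_1^2+k_2^2)-m^2,\nonumber\\
 \Delta_4&=zM^2-(\xi z_1+\eta z_2)m^2-(\xi z_2+\eta z_1)u-\xi\eta k_1^2-z_1z_2k_2^2 .
\end{align}
The integrals run over the Feynman simplex $\xi+\eta+z=1$, with $z=z_1+z_2$ in the
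box. Relative to its heavy-squark limit, the amplitude is
\begin{equation}
 f(t)=\frac{M^2}{2}\sum_{(k_1^2,k_2^2)=(t,0),(0,t)}
 \left[\int\frac{z}{\Delta_3}+\int\frac1{\Delta_4}\right].
 \label{eq:f}
\end{equation}
Expanding at $t=0$ gives $f(0)=\sum_nr^{2n}/(2n+1)^2$, the known on-shell
result~\cite{Drees,dm2}.

Now expand to first order in $\tau=t/M^2$. For $(k_1^2,k_2^2)=(0,t)$ the two
integrals, multiplied by $M^2$, change by $\tau/12$ and $\tau/9$. For $(t,0)$ put
$\xi=(1-z)\beta$ and $b=\beta(1-\beta)$. Each integral then changes by
\begin{equation}
 \frac\tau{12}+\int_0^1d\beta\int_0^1dz\,\frac{(1-z)^3\,b\tau}{z-b\tau}
 \simeq\tau\left[\frac1{18}-\frac16\ln(-\tau)\right].
\end{equation}
Up to terms of order $1/M^4$, it follows that
\begin{equation}
 f(t)=1+\frac{t}{6M^2}\left[\ln\frac{M^2}{-t-i0}+\frac{11}{12}\right].
 \label{eq:fexp}
\end{equation}

We combine this with the exact tree amplitude and the leading-power loop
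amplitude, Eqs.~(18) and (11) of Ref.~\cite{dm2}. With $y=x_1+x_2-1$ and
$d_i=[1+r_i(2x_1-1)][1+r_i(2x_2-1)]$, these two amplitudes contribute
\begin{equation}
 30\,\sigma_0\sum_i\int dx_1dx_2\;y\left[(1-x_1)^2+(1-x_2)^2\right]
 \bigg|\frac{w_ir_i^2}{d_i}-\frac{\alpha_s}{8\pi y}\sum_jw_jr_jf_j(4m^2y)\bigg|^2 .
 \label{eq:qqg}
\end{equation}
The square of the first term is $\sigma_0\sum_iw_i^2r_i^4T(r_i)$, which defines
$T$. The square of the second belongs to order $\alpha_s^3$. The cross term, with
Eq.~(\ref{eq:f}), is the interference for arbitrary squark masses. As a check, for
equal couplings and masses the logarithm in Eq.~(\ref{eq:fexp}) multiplies the
tree amplitude by $1-\frac23N_f\kappa\ln(M^2/t)$. This is the known singlet part
of the anomalous dimension~\cite{KUKY}.

Using $1/d_i=1-2r_iy+\dots$, the cross term becomes
\begin{align}
 v_{\rm rel}\sigma_{\rm int}
 &=-\frac83\sigma_1\int_0^1dy\,(1-y)^3(S_2-2yS_3)
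 \bigg[S_1+\frac{2y}{3}\sum_jw_jr_j^2\Big(L_j-\ln y+\frac{11}{12}\Big)\bigg]
 \nonumber\\*
 &=\sigma_1\bigg[-\frac23S_1S_2+\frac4{15}S_1S_3
 -\frac4{45}S_2\sum_jw_jr_j^2\Big(L_j+\frac{11}{5}\Big)\bigg]
 \label{eq:int}
\end{align}
through order $r^4$. The first term is the result of Ref.~\cite{dm2}.

In the four-quark final state the neutralinos can attach to either quark line. For
$Q=Q_a+Q_b$, the product $s_{34}Q$ is proportional to the Levi-Civita contraction
of the two pair momenta with the two quark currents. Hence
$s_{34}Q=s_{12}\widehat Q$. Averaging over both pairs gives
$|s_{34}Q|^2\to\frac29s_{12}s_{34}\lambda$, where
$\lambda=(x_1+x_2)^2-4s_{12}\to\frac25$ by Eq.~(\ref{eq:moments}). Thus
$Q\widehat Q^*\to\frac4{45}$. The weight of this term is
$15\cdot\frac12\cdot2g_s^2/96\pi^2=\frac58\api$, so
\begin{equation}
 v_{\rm rel}\sigma_{4q}=\sigma_0\,\frac{\alpha_s}{18\pi}S_2^2
 =\frac4{135}\sigma_1S_2^2 .
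 \label{eq:4q}
\end{equation}

The only other final state at order $\alpha_s^2$ is $gg$, which gives
$\sigma_1(S_1+S_3/9+\dots)^2$. At order $\alpha_s^3$ and leading power, the result
of Ref.~\cite{dm1} must be multiplied by $c_6^2=1+\frac{17}{3}\api$ when it is
expressed through $w_i(M_i)$ and pole masses. Adding Eqs.~(\ref{eq:NLO}),
(\ref{eq:int}) and (\ref{eq:4q}), we arrive at
\begin{equation}
 \boxed{\begin{aligned}
 v_{\rm rel}\sigma={}&\sigma_0\sum_iw_i^2r_i^4\left[T(r_i)
 +\api\left(\frac{7685}{432}-\frac{287}{360}N_f-\frac{16}{9}L_i\right)\right]\\
 &+\sigma_1\bigg\{S_1^2\left[1+\api\left(\frac{359}{12}-\frac76N_f\right)\right]
 -\frac23S_1S_2\\
 &\qquad\quad+\frac{22}{45}S_1S_3
 -\frac4{45}S_2\sum_jw_jr_j^2\Big(L_j+\frac{28}{15}\Big)\bigg\}.
 \end{aligned}}
 \label{eq:main}
\end{equation}
Up to logarithms, the omitted terms are of order $\alpha_s^2r^5$, $\alpha_s^3r^3$
and $\alpha_s^4r^2$.

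For degenerate squarks and $N_f=5$, let $v_{\rm rel}\sigma_{\rm dim6}=\sigma_1S_1^2$
and $h=\sum_iw_i^2/(\sum_iw_i)^2$. Then
\begin{equation}
 \frac{\sigma-\sigma_{\rm tree}}{\sigma_{\rm dim6}}
 =1+\frac{289}{12}\api-\frac23r
 +r^2\left[\frac{218}{675}-\frac4{45}L
 +h\left(\frac{5963}{810}-\frac{128}{135}L\right)\right].
\end{equation}
This replaces $1+\frac{221}{12}\api-\frac23r$ of Refs.~\cite{dm2,Logan}. The change
in the $\alpha_s$ coefficient comes from the known matching factor $c_6$, and the
$r^2$ term is new. At $M=3m$ the term $-\frac23r$ equals $-0.074$. The $r^2$ term
equals $+0.084$ if one squark dominates ($h=1$), and $+0.022$ for a bino coupled
to all ten squarks ($h=565/2401$).

\head{Outlook:}
For $m\simeq100$~GeV we have $\alpha_s/\pi\simeq0.034$.
Equation~(\ref{eq:NLO}) then raises the leading-power bremsstrahlung rate by $42\%$
at $M=3m$ and by $27\%$ at $M=10m$. This is comparable to the correction to
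$\chi\chi\to gg$, and the two channels can now be treated at the same relative
order in predictions of hadronic annihilation rates for indirect detection. The
derivation does not use supersymmetry, so it applies to any Majorana dark matter
particle coupled chirally to light quarks through colored scalars.

Our NLO result is inclusive and holds for heavy squarks. It does not give the
spectrum, or the correction for $M\simeq m$. If $\alpha_s$ and $r$ are counted as
comparable, as in Ref.~\cite{dm2}, the $\alpha_s^3r^3$ and $\alpha_s^4r^2$ terms
are of the same order as the term found here. Both require two-loop matching and
remain to be computed. The massless correlator needed for the second is
known~\cite{CKSB}.

\end{document}
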